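\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bj}{\mathbf j}
\newcommand{\bm}{\mathbf m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\e}{\varepsilon}
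\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Sel}{Sel}

\title{Which tensor products preserve elementarity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all unital \cstar-algebras $C$ such that tensoring with $C$ preserves elementary equivalence. They are the section algebras of bundles over totally disconnected compact spaces whose fibres have bounded finite dimension. Neither separability nor nuclearity is assumed, and one sentence and one pair of algebras witness the failure for every other $C$. This settles the unital case of a problem of Farah, Hart, Lupini, Robert, Tikuisis, Vignati, and Winter. A prime \cstar-algebra, unital or not, has the preservation property only if it is a matrix algebra. In particular, stabilization does not preserve elementary equivalence. We also refute two conjectures of Farah, on $\cZ$-stable algebras and on $\cO_2$, and show that continuous fields over the Cantor space do not preserve elementarity.
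\end{abstract}

\maketitle

Ultrapowers and tensor products are the two standard ways of enlarging a \cstar-algebra.\footnote{Throughout, $\otimes$ is the minimal tensor product, $\cU$ is a nonprincipal ultrafilter on $\bbN=\{1,2,\dots\}$, and $C$ is nonzero. Algebras need not be unital or separable unless we say so.} The first changes nothing that can be said in first-order logic, and two \cstar-algebras are elementarily equivalent, $A\equiv B$, exactly when they have isomorphic ultrapowers. The second is how $K$-theory is defined and how regularity is imposed in Elliott's classification programme. There an algebra is routinely replaced by its tensor product with the compact operators, a UHF algebra, the Jiang--Su algebra $\cZ$, or a Cuntz algebra.

The two operations do not commute, since $A^\cU\otimes C$ is usually much smaller than $(A\otimes C)^\cU$. One may still hope that first-order logic cannot see the difference. The problem of which algebraic constructions respect elementary equivalence goes back to Feferman and Vaught (\cite{FV}), and Olin showed that tensor products of modules do not (\cite{Olin}). For \cstar-algebras the problem was posed in \cite[Question~3.10.5]{Muenster}.

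\begin{quest}
For which \cstar-algebras $C$ does $A\equiv B$ imply $A\otimes C\equiv B\otimes C$?
\end{quest}

When the implication holds, we say that \emph{tensoring with $C$ preserves elementary equivalence}. So far the question has been studied one example at a time. Matrix algebras have the property and $C([0,1])$ does not (\cite[Proposition~3.10.3]{Muenster}). In his comparison of reduced powers with ultrapowers, Farah proved that $C(K,A)$, for $K$ the Cantor space, embeds elementarily into the reduced power $A^\infty$. He deduced that $C(K)$ has the property (\cite[Corollary~6.1]{Fa}). An argument he found with Schafhauser shows that $\cZ$ and the UHF algebras do not (\cite[Proposition~6.2]{Fa}). For tracial von Neumann algebras, Farah and Ghasemi proved that tensoring with a type~I algebra preserves elementarity (\cite{FG}).

Several problems were left in \cite[\S6 and \S8]{Fa}. The case of the compact operators was stated there as open. It was conjectured that tensoring with a UHF algebra preserves elementary equivalence among $\cZ$-stable algebras, and that tensoring with $\cO_2$ preserves it in general. It was also asked whether the result on $C(K)$ extends to continuous fields over the Cantor space. We answer the Question for all unital $C$ and for all prime $C$, and we settle each of these problems.

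The central projections of a unital \cstar-algebra $C$ form a Boolean algebra. If $y$ is an ultrafilter of this Boolean algebra, the \emph{stalk} $C_y$ is the quotient of $C$ by the closed ideal generated by the central projections that are not in~$y$. This is the \cstar-algebraic form of the decomposition of Pierce (\cite{Pierce}). We write $A\prec B$ if $A$ is an elementary submodel of~$B$. In the following, $W$ is one fixed separable AF algebra, defined in \S\ref{S.W}.

\begin{thm}\label{T.A}
For a unital \cstar-algebra $C$ the following are equivalent.
\begin{enumerate}
\item\label{A.1} $A\equiv B$ implies $A\otimes C\equiv B\otimes C$, for all $A$ and $B$.
\item\label{A.2} $A\prec B$ implies $A\otimes C\prec B\otimes C$, for all $A$ and $B$.
\item\label{A.3} $A\prec B$ implies $A\otimes C\prec B\otimes C$, for all unital $A$ and $B$.
\item\label{A.4} For every $A$, the canonical map from the algebraic tensor product of $A^\cU$ and $C$ into $(A\otimes C)^\cU$ extends to an elementary embedding of $A^\cU\otimes C$.
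\item\label{A.5} $W\otimes C\equiv W^\cU\otimes C$.
\item\label{A.6} There is $d\in\bbN$ such that every stalk of $C$ has dimension at most~$d$.
\end{enumerate}
\end{thm}

Condition \eqref{A.6} says that $C$ is the algebra of sections of an upper semicontinuous bundle over a totally disconnected compact space, with fibres of bounded finite dimension. Thus the two known positive examples, $M_n$ and $C(K)$, essentially account for all others. An abelian algebra $C(X)$ qualifies exactly when $X$ is totally disconnected. A unital algebra with no nontrivial central projections qualifies exactly when it is a matrix algebra. It is not enough for $C$ to be both AF and subhomogeneous (Example~\ref{Ex.stalks}).

For prime algebras no unit is needed.

\begin{thm}\label{T.B}
If $C$ is a prime \cstar-algebra, then tensoring with $C$ preserves elementary equivalence if and only if $C\cong M_n$ for some $n$. In particular, it does not if $C$ is simple and infinite-dimensional. For the compact operators the failure is witnessed by $C([0,1])$ and its ultrapower.
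\end{thm}

The counterexample for UHF algebras in \cite{Fa} relies on an algebra that is not $\cZ$-stable. A short separate argument shows that regularity does not help, and refutes both conjectures mentioned above.

\begin{thm}\label{T.C}
There is a separable, unital, $\cZ$-stable \cstar-algebra $B$ such that $\cZ\prec B$, but $\cZ\otimes C\not\equiv B\otimes C$ whenever $C$ is a simple, unital, infinite-dimensional AF algebra or a unital Kirchberg algebra.
\end{thm}

The question about continuous fields is answered by a special case of Theorem~\ref{T.A}.

\begin{cor}\label{C.D}
There are separable continuous fields of \cstar-algebras $\mathcal A\subseteq\mathcal B$ over the Cantor space such that each fibre of $\mathcal A$ is an elementary submodel of the corresponding fibre of $\mathcal B$, but the section algebras are not elementarily equivalent.
\end{cor}

The negative direction of Theorem~\ref{T.A} rests on one observation. An element of $W^\cU\otimes C$ is approximated by a \emph{finite} sum of elementary tensors, and the word `finite' keeps its standard meaning although $W^\cU$ contains nonstandard integers. If $C$ has large stalks, then any standard number of coordinates can be labelled by pairwise orthogonal elements of a single stalk. A nonstandard number of coordinates cannot be labelled in this way. The difficulty is to say this in first-order terms. A formula cannot tell which part of an element comes from $W$ and which from $C$, and $C$ may be arbitrarily complicated. The algebra $W$ is designed to get around this.

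In \S\ref{S.FV} we prove a Feferman--Vaught theorem for tensor products with algebras whose stalks have bounded dimension. The algebra $W$ and the counting argument in its ultrapower are in \S\ref{S.W}. The sentences that detect the failure are given in \S\ref{S.sentences}. Theorems~\ref{T.A} and~\ref{T.B} and Corollary~\ref{C.D} are proved in \S\ref{S.Proofs}, and Theorem~\ref{T.C} in \S\ref{S.Z}. What remains open is listed in \S\ref{S.Concluding}.

\section{Preliminaries}\label{S.Prelim}

\subsection{Formulas}\label{S.formulas}
We use the logic of metric structures as in \cite{BYBHU} and \cite{Muenster}. The language of \cstar-algebras has no symbol for the unit. All variables range over the unit ball, which is no restriction since the other balls are rescalings of it. Atomic formulas are norms of $^*$-polynomials without constant term. The value of $\varphi$ in $R$ is denoted $\varphi^R$. Besides \L o\'s's theorem we need the Keisler--Shelah theorem: elementarily equivalent metric structures have isomorphic ultrapowers with respect to some ultrafilter (\cite[Theorem~5.7]{BYBHU}).

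A limit of formulas that is uniform over all \cstar-algebras is as good as a formula for our purposes, and we call it a formula as well. Suppose $\gamma(x)\ge0$ is a formula with $\gamma(0)=0$. It is \emph{weakly stable} if for every $\e>0$ there is $\delta>0$ such that, in every \cstar-algebra, each $x$ with $\gamma(x)<\delta$ is within $\e$ of a zero of $\gamma$. In that case, for every formula $\psi$,
\[
\inf_{\gamma(x)=0}\psi=\lim_{L\to\infty}\inf_x(\psi+L\gamma)
\]
uniformly, because $\psi$ is bounded and uniformly continuous. Hence we may quantify over the zero set of $\gamma$ (see \cite[\S3.2]{Muenster}).

\subsection{Central projections}\label{S.cp}
For a \cstar-algebra $R$, let $\cp(R)$ be the set of central projections that belong to $R$, including $0$. It is upward directed. Let $J(R)$ be the closed ideal that it generates, and let
\[
\|b\|_\infty:=\|b+J(R)\|=\inf_{z\in\cp(R)}\|b-zb\|.
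\]
Let $\Sel(R)$ be the set of contractions $k\in R$ such that $k+J(R)$ is a central projection of $R/J(R)$.

\begin{lemma}\label{L.definable}
The sets $\cp(R)$ and $\Sel(R)$ are zero sets of weakly stable formulas, and $\|\cdot\|_\infty$ is a formula.
\end{lemma}

\begin{proof}
The set $\cp(R)$ is the zero set of
\[
\gamma(z):=\|z-z^*z\|+\sup_w\|zw-wz\|.
\]
If $\gamma(z)$ is small, then $z$ is close to a projection $p$ with $\sup_w\|pw-wp\|<1$. Such a $p$ is central, since an element $w$ of $pR(1-p)$ of norm one would satisfy $pw-wp=w$. So $\gamma$ is weakly stable, and therefore $\|\cdot\|_\infty$ is a formula.

Replacing the norm by $\|\cdot\|_\infty$ in $\gamma$ gives a formula whose zero set is $\Sel(R)$. If it is small at $k$, then by the above $k+J(R)$ is close to a central projection of $R/J(R)$. Lift this projection to an element $k'$ close to $k$. Then $k'f(k'^*k')$, with $f(t)=\min(1,t^{-1/2})$, is a contractive lift close to~$k$.
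\end{proof}

\subsection{Stalks}
Suppose $C$ is unital and $y$ is an ultrafilter of the Boolean algebra $\cp(C)$. The image $c_y$ of $c\in C$ in $C_y$ satisfies
\begin{equation}\label{Eq.stalk}
\|c_y\|=\inf_{z\in y}\|zc\|.
\end{equation}

\begin{example}\label{Ex.stalks}
\begin{enumerate}
\item The stalks of $C(X)$ are the algebras $C(Y)$, where $Y$ is a connected component of~$X$.
\item\label{Ex.2} The stalks of the unitization of $\bigoplus_mM_m$ are the algebras $M_m$ and $\bbC$. They are finite-dimensional, but their dimensions are unbounded.
\item Let $T=\bbN\cup\{\infty\}$. Let $C$ consist of all $f\in C(T\times T,M_2)$ for which there is $g\in C(T)$ with $f(\infty,t)=\diag(g(1),g(t))$ for all $t$. This algebra is AF, and its irreducible representations have dimension at most~$2$. A central element is scalar-valued, so its $g$ is constant. Therefore the surjection $f\mapsto g$ factors through a single stalk, which is infinite-dimensional.
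\end{enumerate}
\end{example}

We will use three standard perturbation and lifting facts (see \cite{Loring}). Approximate matrix units in a unital \cstar-algebra are close to exact ones. Two sufficiently close unital $^*$-homomorphisms defined on a finite-dimensional \cstar-algebra are unitarily conjugate. Finitely many pairwise orthogonal positive contractions in a quotient lift to pairwise orthogonal positive contractions.

\section{Theories of tensor products}\label{S.FV}

In this section $C$ is unital and all its stalks have dimension at most $d$. We compute the theory of $A\otimes C$ from that of $A$. The result belongs to the family of Feferman--Vaught theorems for sheaves over Boolean spaces (see \cite{BW}, and \cite{Ghasemi} for reduced products of metric structures). Since the same $C$ appears on both sides, no analysis of its Boolean algebra is needed.

Let $\cF$ be a finite set of representatives of the nonzero \cstar-algebras of dimension at most $d$. Let $\cH$ be a finite set of unital $^*$-homomorphisms between members of $\cF$, such that every unital $^*$-homomorphism between members of $\cF$ is a member of $\cH$ followed by an automorphism.

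A \emph{chart} is a pair $(z,\kappa)$, where $z\in\cp(C)$ is nonzero and $\kappa\colon G\to zC$ is a unital $^*$-homomorphism with $G\in\cF$. An \emph{atlas} is a finite family $\fa$ of charts $(z_i,\kappa_i)$, with $\kappa_i$ defined on $G_i$, such that $\sum_iz_i=1$. Its \emph{range} is the finite-dimensional algebra $\bigoplus_i\kappa_i(G_i)$. An atlas $(z'_j,\kappa'_j)_j$ \emph{refines} $\fa$ if for every $j$ there are $i(j)$ and $h_j\in\cH$ such that
\[
z'_j\le z_{i(j)}\qquad\text{and}\qquad z'_j\kappa_{i(j)}=\kappa'_j\circ h_j.
\]
The unital inclusion of $\bbC$ into $C$ is an atlas with a single chart.

\begin{lemma}\label{L.refine}
For every atlas $\fa$, finite $S\subseteq C$, and $\e>0$, there is a refinement of $\fa$ whose range is within $\e$ of each element of~$S$.
\end{lemma}

\begin{proof}
Fix an ultrafilter $y$ and the index $i$ such that $z_i\in y$. Identify $C_y$ with some $G\in\cF$, and let $\pi\colon C\to G$ be the quotient map. We will find $z\in y$ below $z_i$ and a unital $\kappa\colon G\to zC$ with the following properties.
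\begin{enumerate}
\item[(a)] $\pi\circ\kappa$ is an automorphism of $G$.
\item[(b)] $z\kappa_i=\kappa\circ h$ for some $h\in\cH$.
\item[(c)] $\dist(zc,\kappa(G))<\e$ for all $c\in S$.
\end{enumerate}
Whenever we shrink $z$ within $y$, we replace $\kappa$ by $z\kappa$. This preserves each of the three properties.

Lift a system of matrix units of $G$ to $C$. By \eqref{Eq.stalk}, after multiplication by a small enough $z\in y$ the lifts are approximate matrix units in $zC$. Perturbing them gives a unital $\kappa\colon G\to zC$ such that $\pi\circ\kappa$ is close to the identity. So (a) holds.

Let $h:=(\pi\circ\kappa)^{-1}\circ\pi\circ\kappa_i$. The maps $z\kappa_i$ and $\kappa\circ h$ agree after composition with $\pi$. By \eqref{Eq.stalk} we can shrink $z$ so that they are close, hence conjugate by a unitary $u\in zC$. Replacing $\kappa$ by $\Ad u\circ\kappa$ preserves (a) and gives $z\kappa_i=\kappa\circ h$. Composing $\kappa$ with an automorphism of $G$, we may assume $h\in\cH$. Finally, by (a), for each $c\in S$ there is $g\in G$ such that $\pi(c-\kappa(g))=0$. Shrinking $z$ once more gives (c).

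By compactness of the Stone space, finitely many of the projections $z$ obtained in this way have supremum $1$. Shrink them to be pairwise orthogonal and discard those that become zero. Properties (b) and (c) survive, and the resulting atlas is as required.
\end{proof}

For a \cstar-algebra $A$, let $\fM(A)$ be the many-sorted structure that consists of the \cstar-algebras $A\otimes G$, for $G\in\cF$, and the maps $\id\otimes h$, for $h\in\cH$. Clearly $\fM(A^\cV)=\fM(A)^\cV$ for every ultrafilter $\cV$. By the Keisler--Shelah theorem, $A\equiv B$ implies $\fM(A)\equiv\fM(B)$. The same theorem, applied with constants for the elements of $A$, shows that $A\prec B$ implies $\fM(A)\prec\fM(B)$.

Given an atlas $\fa$ and tuples $\bar a_i$ of contractions in $A\otimes G_i$, all of the same length, let
\[
\fa(\bar a):=\sum_i(\id\otimes\kappa_i)(\bar a_i).
\]
This is a tuple of contractions in $A\otimes C$. Every contraction in the tensor product of $A$ with the range of $\fa$ has this form. By Lemma~\ref{L.refine}, the tuples obtained from the refinements of any given atlas are dense among the tuples of contractions in $A\otimes C$.

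\begin{theorem}\label{T.FV}
For every formula $\varphi(\bar x)$ of the language of \cstar-algebras and every $\e>0$ there are $\delta>0$ and finite sets $\Delta_G$, for $G\in\cF$, with the following property. Each $\Delta_G$ consists of formulas in the language of $\fM(\cdot)$ with free variables $\bar x$ of sort $G$. For all $A$ and $B$, every atlas $\fa$, and all tuples of contractions $\bar a_i$ in $A\otimes G_i$ and $\bar b_i$ in $B\otimes G_i$, if
\begin{equation}\label{Eq.agree}
\bigl|\psi^{\fM(A)}(\bar a_i)-\psi^{\fM(B)}(\bar b_i)\bigr|<\delta\qquad\text{for all $i$ and all }\psi\in\Delta_{G_i},
\end{equation}
then $\bigl|\varphi^{A\otimes C}(\fa(\bar a))-\varphi^{B\otimes C}(\fa(\bar b))\bigr|<\e$.
\end{theorem}

\begin{proof}
The proof is by induction on the complexity of $\varphi$. If $p$ is a $^*$-polynomial without constant term, then
\[
\|p(\fa(\bar a))\|=\max_i\|(\id\otimes h_i)(p(\bar a_i))\|,
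\]
where $h_i\in\cH$ has the same kernel as $\kappa_i$. So for $\varphi=\|p(\bar x)\|$ we take $\delta=\e$ and let $\Delta_G$ consist of the formulas $\|(\id\otimes h)(p(\bar x))\|$, for $h\in\cH$ defined on $G$. Connectives are handled by their uniform continuity, and uniform limits present no problem.

It remains to treat $\inf_v\varphi(\bar x,v)$. Let $\delta'$ and $\Delta'_G$ be as provided for $\varphi$ and $\e/2$, and let $\delta:=\delta'/3$. For each $G'\in\cF$ fix a finite set of vectors $r=(r_\psi)_{\psi\in\Delta'_{G'}}$ such that every possible vector of values of the formulas in $\Delta'_{G'}$ is at distance less than $\delta$ from one of them in each coordinate. Let $\Delta_G$ consist of the formulas
\[
\theta_{h,r}(\bar x):=\inf_v\max_{\psi\in\Delta'_{G'}}\bigl|\psi((\id\otimes h)(\bar x),v)-r_\psi\bigr|,
\]
where $h\colon G\to G'$ belongs to $\cH$ and $r$ is one of the vectors chosen for $G'$.

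Assume \eqref{Eq.agree}. Choose a contraction $a'$ at which $\varphi^{A\otimes C}(\fa(\bar a),\cdot)$ is less than $\e/2$ above its infimum. We may assume that $a'=\fa'((a'_j)_j)$ for a refinement $\fa'$ of $\fa$, witnessed by $i(j)$ and $h_j$. Note that
\[
\fa(\bar a)=\fa'\bigl(((\id\otimes h_j)(\bar a_{i(j)}))_j\bigr),
\]
and similarly for $\bar b$.

For each $j$ choose $r$ that approximates, to within less than $\delta$, the values of the formulas in $\Delta'_{G'_j}$ at $((\id\otimes h_j)(\bar a_{i(j)}),a'_j)$. Then $\theta_{h_j,r}(\bar a_{i(j)})<\delta$, so $\theta_{h_j,r}(\bar b_{i(j)})<2\delta$. Let $b'_j$ witness the latter inequality. The values of each $\psi\in\Delta'_{G'_j}$ at $((\id\otimes h_j)(\bar a_{i(j)}),a'_j)$ and at $((\id\otimes h_j)(\bar b_{i(j)}),b'_j)$ then differ by less than $\delta'$. The inductive hypothesis, applied to $\fa'$, gives
\[
\inf_v\varphi^{B\otimes C}(\fa(\bar b),v)<\inf_v\varphi^{A\otimes C}(\fa(\bar a),v)+\e.
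\]
The other inequality follows by symmetry.
\end{proof}

\section{The algebra $W$ and its ultrapower}\label{S.W}

Define a $^*$-homomorphism $\iota\colon c_0\to\prod_mM_m$ by
\[
\iota(\lambda)(m):=\diag(\lambda(1),\dots,\lambda(m)),
\]
and let
\[
W:=\textstyle\bigoplus_mM_m+\iota(c_0).
\]
This is a nonunital separable AF algebra. It is a split extension of $c_0$ by $\bigoplus_mM_m$, and we denote the quotient map by $q$. Let $z_m\in W$ be the unit of $M_m$, let $z_{\le m}:=z_1+\dots+z_m$, and let $\delta_j$ be the standard basis of $c_0$.

For any $C$, an element $b$ of $W\otimes C$ has \emph{fibres} $b(m)\in M_m(C)$. Its image $(q\otimes\id)(b)$ in $c_0(\bbN,C)$ has \emph{coordinates} $b[j]\in C$. We have $\|b\|=\sup_m\|b(m)\|$ and
\begin{equation}\label{Eq.far}
\lim_{m\to\infty}\bigl\|b(m)-\diag(b[1],\dots,b[m])\bigr\|=0.
\end{equation}
In particular, $\lim_m\|b(m)\|=\sup_j\|b[j]\|$. The coordinates of $b$ are separated by central elements of the quotient, but inside a single fibre they can be compared with one another. This is the feature of $W$ that we will use.

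\begin{lemma}\label{L.J}
If $C$ is unital, then $J(W\otimes C)=\bigoplus_mM_m(C)$. Therefore $\|b\|_\infty=\sup_j\|b[j]\|$.
\end{lemma}

\begin{proof}
Each $z_m\otimes1$ is a central projection. Conversely, let $z$ be a central projection. All diagonal entries of $z(m)$ are equal to the same projection of $C$. By \eqref{Eq.far}, the distance from the last diagonal entry to $z[m]$ tends to $0$, and so does $\|z[m]\|$. Hence $z(m)=0$ for all large~$m$.
\end{proof}

We now pass to $W^\cU$, and use the same letters $\iota$ and $q$ for the ultrapowers of these maps. Boldface letters stand for sequences indexed by $n\in\bbN$, and relations between them are understood termwise. Thus for sequences of natural numbers $\bm=(m_n)$ and $\bj=(j_n)$ we have central projections $z_\bm$ and $z_{\le\bm}$ in $W^\cU$, and a projection $\delta_\bj$ in $(c_0)^\cU$. A sequence $\bP=(P_n)$ of finite sets gives a projection $1_\bP\in(c_0)^\cU$. Elements of $W^\cU$ act on $W^\cU\otimes C$ as multipliers.

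For $b\in W^\cU\otimes C$ let
\[
b^\circ:=(\iota q\otimes\id)(b).
\]
Let $b[\bj]\in C$ be the image of $b$ under $\chi_\bj\otimes\id$, where $\chi_\bj$ is the character of $W^\cU$ given by $\chi_\bj((a_n))=\lim_{n\to\cU}q(a_n)(j_n)$. Then
\begin{equation}\label{Eq.delta}
\iota(\delta_\bj)\,b^\circ=b^\circ\,\iota(\delta_\bj)=\iota(\delta_\bj)\otimes b[\bj].
\end{equation}

\begin{lemma}\label{L.bound}
For every $b\in W^\cU\otimes C$ there is $\bM$ such that
\[
b-b^\circ=z_{\le\bM}(b-b^\circ)\qquad\text{and}\qquad b^\circ=b^\circ\,\iota(1_{[1,\bM]}).
\]
In particular, $z_\bm b=z_\bm b^\circ$ for all $\bm>\bM$.
\end{lemma}

\begin{proof}
There are $a_l\in W^\cU$, for $l\in\bbN$, such that $b$ lies in the closed linear span of the tensors $a_l\otimes c$. Fix representing sequences $(a_{l,n})_n$. Choose $M_n$ so that for all $l\le n$ and all $m>M_n$ we have $\|(a_{l,n}-\iota q(a_{l,n}))(m)\|<1/n$ and $|q(a_{l,n})(m)|<1/n$. Both equations hold for each $a_l\otimes c$, and therefore for~$b$.
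\end{proof}

The next lemma is the counting argument. It holds for every $C$.

\begin{lemma}\label{L.count}
For every contraction $e\in W^\cU\otimes C$ there is a sequence $\bP$ of finite sets such that every contraction $x\in W^\cU\otimes C$ satisfies at least one of the following.
\begin{enumerate}
\item\label{count.1} There is $\bj\in\bP$ such that $\|x[\bj]\|\le1/2$.
\item\label{count.2} There is $\bm$ such that $\|z_\bm(x-v^*ev)\|\ge1/2$ for all contractions $v\in W^\cU\otimes C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L.bound} to $e$ to obtain $\bM$. Let $f:=\iota(1_{[1,\bM]})$ and $P_n:=\{1,\dots,nM_n\}$. Suppose that \eqref{count.1} fails for $x$. By Lemma~\ref{L.bound} we can choose $\bm$ with $m_n>nM_n$ such that $z_\bm x=z_\bm x^\circ$ and $z_\bm e=z_\bm e^\circ$.

Evaluation at the fibres $m_n$ represents $W^\cU$ on the Hilbert space ultraproduct $H:=\prod_\cU\bbC^{m_n}$, and $z_\bm$ acts as the identity. Represent $C$ faithfully on $H_C$. We let $W^\cU\otimes C$ act on $H\otimes H_C$. There $x$ acts as $x^\circ$, and $e$ acts as $e^\circ f$.

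Fix a contraction $v$ and $\e>0$. Choose finite sums
\[
x'=\sum_{i=1}^rx_i\otimes c_i\qquad\text{and}\qquad v'=\sum_{l=1}^sv_l\otimes d_l
\]
within $\e$ of $x$ and $v$, respectively. Fix bounded representing sequences $(x_{i,n})_n$ and $(v_{l,n})_n$. The elements
\[
g_n(j):=\sum_{i=1}^rq(x_{i,n})(j)\,c_i,\qquad n,j\in\bbN,
\]
lie in a bounded subset of a finite-dimensional subspace of $C$. Cover this subset by finitely many sets of diameter at most $\e$, say $t$ of them. For each $n$ there is $S_n\subseteq P_n$ of size at least $nM_n/t$ that $g_n$ maps into one of these sets. For $\cU$-almost all $n$ it is the same set, and we let $c$ be one of its points. If $j_n\in S_n$ for all $n$, then $\|x[\bj]-c\|\le2\e$. Since \eqref{count.1} fails,
\begin{equation}\label{Eq.c}
\|c\|\ge1/2-2\e.
\end{equation}

For $n>st$ we have $|S_n|>sM_n$. Hence there is a unit vector $\xi_n\in\bbC^{m_n}$, supported on $S_n$, such that for every $l\le s$ the first $M_n$ entries of $v_{l,n}(m_n)\xi_n$ vanish. Let $\xi:=(\xi_n)\in H$, and let $\zeta\in H_C$ be a unit vector. Then $fv_l\xi=0$ for all $l$, and so
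\[
ev'(\xi\otimes\zeta)=0.
\]
On the other hand, $x'^\circ$ is diagonal, and
\[
\|x'^\circ(\xi\otimes\zeta)-\xi\otimes c\zeta\|^2=\lim_{n\to\cU}\sum_{j\in S_n}|\xi_n(j)|^2\,\|(g_n(j)-c)\zeta\|^2\le\e^2.
\]
Therefore $\|(x-v^*ev)(\xi\otimes\zeta)\|\ge\|c\zeta\|-3\e$. Taking the supremum over $\zeta$ and using \eqref{Eq.c}, we get $\|z_\bm(x-v^*ev)\|\ge1/2-5\e$. Since $\e$ was arbitrary and $\bm$ depends on neither $v$ nor $\e$, this proves \eqref{count.2}.
\end{proof}

\section{Three sentences}\label{S.sentences}

\subsection{Unital algebras}\label{S.unital}
By Lemma~\ref{L.definable}, the following are formulas. We write $\cp$ and $\Sel$ for the sets from \S\ref{S.cp}, computed in the algebra in which the formula is evaluated.
\begin{align*}
\alpha(e,x)&:=\sup_{z\in\cp}\inf_v\|z(x-v^*ev)\|,\\
\tau(k)&:=\sup_{z\in\cp}\bigl(\|z\|-\|zk\|\bigr),\\
\beta(p,x)&:=\sup_{k\in\Sel}\bigl(1-\|xk\|_\infty-\|k-pk\|_\infty-\tau(k)\bigr),\\
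\sigma&:=\inf_e\sup_p\inf_x\max\bigl(\alpha(e,x),\beta(p,x)\bigr).
\end{align*}
Taking $z=0$ shows that $\alpha$, $\tau$, and $\sigma$ are nonnegative.

In $W\otimes C$ these formulas have the following meaning. An element $k$ of $\Sel$ selects some coordinates over each stalk of $C$, and $\tau(k)=0$ forces it to select at least one over every stalk. The formula $\beta$ is small if, over some stalk, $x$ has norm one at all coordinates allowed by $p$. The formula $\alpha$ is small if in each fibre all coordinates of $x$ can be packed into $e$.

\begin{prop}\label{P.standard}
If $C$ is unital and there is no finite bound on the dimensions of its stalks, then $\sigma^{W\otimes C}=0$.
\end{prop}

\begin{proof}
Let $e:=\iota(\delta_1)\otimes1$. Fix a contraction $p$ and $\e>0$, and choose $N$ such that $\|p[j]\|<\e$ for all $j>N$. Some stalk $C_y$ has dimension at least $N^2$, so it contains $N$ pairwise orthogonal positive elements of norm one. Lift them to pairwise orthogonal positive contractions $c_1,\dots,c_N$ in $C$, and let
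\begin{equation}\label{Eq.x}
x:=\sum_{j=1}^N\iota(\delta_j)\otimes c_j.
\end{equation}
With $e_{ij}$ denoting the matrix units of $M_m$, let
\begin{equation}\label{Eq.v}
v_m:=\sum_{j\le\min(m,N)}e_{1j}\otimes c_j^{1/2}\in M_m(C).
\end{equation}
Since the $c_j$ are orthogonal, $v_m^*v_m=v_m^*e(m)v_m=x(m)$. By Lemma~\ref{L.J}, every central projection $z$ lies below some $z_{\le M}\otimes1$. The contraction $v$ with fibres $v_m$ for $m\le M$ and $0$ for $m>M$ satisfies $z(x-v^*ev)=0$. Hence $\alpha(e,x)=0$.

It remains to prove that $\beta(p,x)\le\e$. Fix $k\in\Sel(W\otimes C)$. By Lemma~\ref{L.J}, the coordinates $k[j]$ are central projections of $C$, and only finitely many of them are nonzero. There are three cases.

If $k[j]\ne0$ for some $j>N$, then $\|k-pk\|_\infty\ge\|k[j]-p[j]k[j]\|\ge1-\e$.

If $k[j]\in y$ for some $j\le N$, then $\|xk\|_\infty\ge\|c_jk[j]\|\ge\|(c_j)_y\|=1$.

Otherwise no $k[j]$ belongs to $y$. Then $z':=\prod_j(1-k[j])$ belongs to $y$, so it is nonzero. By \eqref{Eq.far} we have $\lim_m\|(z_m\otimes z')k\|=0$, and hence $\tau(k)=1$.

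In each case the expression under the supremum in $\beta$ is at most~$\e$.
\end{proof}

\begin{prop}\label{P.nonstandard}
If $C$ is unital, then $\sigma^{W^\cU\otimes C}\ge1/2$.
\end{prop}

\begin{proof}
Given $e$, take $\bP$ from Lemma~\ref{L.count} and let $p:=\iota(1_\bP)\otimes1$. Fix $x$. If alternative \eqref{count.2} of that lemma holds, then the central projection $z_\bm\otimes1$ shows that $\alpha(e,x)\ge1/2$.

Suppose instead that $\|x[\bj]\|\le1/2$ for some $\bj\in\bP$. Let $k_0\in W^\cU$ be represented by the projections
\[
k_{0,n}:=\iota(\delta_{j_n})+\sum_{m<j_n}z_m,
\]
and let $k:=k_0\otimes1$. Then $k$ is a projection and $k^\circ=\iota(\delta_\bj)\otimes1$.

By Lemma~\ref{L.bound}, $b-b^\circ\in J(W^\cU\otimes C)$ for every $b$, and therefore $\|b\|_\infty\le\|b^\circ\|$. Together with \eqref{Eq.delta} this gives $\|kb-bk\|_\infty=0$ for all $b$, so $k\in\Sel(W^\cU\otimes C)$. It also gives
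\[
\|k-pk\|_\infty=0\qquad\text{and}\qquad\|xk\|_\infty\le\|x[\bj]\|\le1/2.
\]

We claim that $\tau(k)=0$. Every fibre of $k_{0,n}$ is a nonzero projection, so $\sup_w\|awk_{0,n}\|=\|a\|$ for all $a\in W$. By \L o\'s's theorem,
\begin{equation}\label{Eq.essential}
\sup_w\|awk_0\|=\|a\|\qquad\text{for all }a\in W^\cU.
\end{equation}
Suppose $z$ is a central projection of $W^\cU\otimes C$ with $zk=0$. Then $z(wk_0\otimes1)=0$ for all $w\in W^\cU$. So for every functional $\phi$ on $C$ the slice $a:=(\id\otimes\phi)(z)$ satisfies $awk_0=0$ for all $w$, and $a=0$ by \eqref{Eq.essential}. Slice maps separate the points of a minimal tensor product, hence $z=0$. Thus for every nonzero central projection $z$ the projection $zk$ has norm one. This proves the claim, and $\beta(p,x)\ge1/2$ follows.
\end{proof}

\subsection{Prime algebras}\label{S.prime}
Without a unit in $C$ there may be no central projections to work with. If $C$ is prime, the formula
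\[
\langle a,b\rangle:=\sup_w\|awb\|
\]
takes their place. We need three standard facts.

First, in a prime \cstar-algebra $R$ we have $\langle a,b\rangle=\|a\|\|b\|$. Indeed, suppose $\|a\|=\|b\|=1$, and let $g$ be a continuous function that vanishes on $[0,1-\e]$ with $g(1)=1$. Any $w$ of norm one in the nonzero set $g(a^*a)Rg(bb^*)$ satisfies $\|awb\|\ge1-\e$.

Second, the minimal tensor product of prime \cstar-algebras is prime. This is because each of its nonzero ideals contains a nonzero elementary tensor, by Kirchberg's slice lemma (\cite[Lemma~4.1.9]{Ror}).

Third, suppose $C$ is prime and not isomorphic to $\cK(H)$ for any Hilbert space $H$. Then some positive contraction $c_*\in C$ acts as a unit on an infinite-dimensional hereditary subalgebra. For otherwise, for all $c\ge0$ and $\e>0$, the hereditary subalgebra generated by $(c-\e)_+$ is finite-dimensional. Then $C$ has a minimal projection, and primeness gives $\cK(H)\subseteq C\subseteq\mathcal B(H)$ for some $H$. Each $(c-\e)_+$ must then have finite rank, so $C=\cK(H)$.

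Consider the following formulas.
\begin{align*}
\rho(s)&:=\sup_{a,b}\bigl(\langle s,a\rangle\langle s,b\rangle-\langle a,b\rangle\bigr),\\
\alpha'(e,x)&:=\sup_s\Bigl(\inf_v\langle s,x-v^*ev\rangle-\rho(s)^{1/2}\Bigr),\\
\beta'(p,x)&:=\sup_a\inf_w\sup_s\bigl(\langle s,ap\rangle-\langle s,awx\rangle\bigr),\\
\sigma'&:=\inf_e\sup_p\inf_x\max\bigl(\alpha'(e,x),\beta'(p,x)\bigr).
\end{align*}
Substituting zeros shows that $\rho$, $\alpha'$, and $\sigma'$ are nonnegative.

\begin{prop}\label{P.prime}
If $C$ is prime and not isomorphic to any $\cK(H)$, then $\sigma'$ has value $0$ in $W\otimes C$ and value at least $1/2$ in $W^\cU\otimes C$.
\end{prop}

\begin{proof}
Fix $c_*$ as above. We first work in $W\otimes C$. Each $M_m(C)$ is prime, so
\begin{equation}\label{Eq.pairing}
\langle a,b\rangle=\sup_m\|a(m)\|\,\|b(m)\|.
\end{equation}
Taking $a$ and $b$ of norm one, supported on two distinct and distant fibres, we see that
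\begin{equation}\label{Eq.rho}
\rho(s)^{1/2}\ge\lim_m\|s(m)\|.
\end{equation}

Let $e:=\iota(\delta_1)\otimes c_*$. Given $p$ and $\e>0$, choose $N$ such that $\|p[j]\|<\e$ for all $j>N$. Choose pairwise orthogonal positive elements $c_1,\dots,c_N$ of norm one such that $c_*c_j=c_j$. Define $x$ and $v_m$ by \eqref{Eq.x} and \eqref{Eq.v}. Again $v_m^*e(m)v_m=x(m)$. If $v$ has fibres $v_m$ for $m\le M$ and $0$ for $m>M$, then
\[
\langle s,x-v^*ev\rangle\le\sup_{m>M}\|s(m)\|.
\]
Letting $M\to\infty$ and using \eqref{Eq.rho}, we obtain $\alpha'(e,x)=0$.

To estimate $\beta'(p,x)$, fix $a$. For $j\le N$ choose a contraction $w_j\in C$ with $\|a[j]w_jc_j\|\ge\|a[j]\|-\e$, and let $w:=\sum_{j\le N}\iota(\delta_j)\otimes w_j$. Then
\[
\sup_j\|(awx)[j]\|\ge\sup_j\|(ap)[j]\|-2\e.
\]
By \eqref{Eq.far}, the inequality
\begin{equation}\label{Eq.fibrewise}
\|(awx)(m)\|\ge\|(ap)(m)\|-3\e
\end{equation}
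holds for all but finitely many $m$. Since $\|x(m)\|=1$ and $M_m(C)$ is prime, we can change the remaining fibres of $w$ so that $w$ is still a contraction and \eqref{Eq.fibrewise} holds for all $m$. By \eqref{Eq.pairing}, $\beta'(p,x)\le3\e$. So $\sigma'$ has value $0$ in $W\otimes C$.

Now we work in $W^\cU\otimes C$. The algebra $z_\bm W^\cU=\prod_\cU M_{m_n}$ is prime, since the identity $\langle a,b\rangle=\|a\|\|b\|$ passes to ultraproducts. So $z_\bm W^\cU\otimes C$ is prime. For $s_\bm:=z_\bm\otimes c_*$ it follows that
\[
\langle s_\bm,b\rangle=\|z_\bm b\|\qquad\text{and}\qquad\langle a,b\rangle\ge\|z_\bm a\|\,\|z_\bm b\|
\]
for all $a$ and $b$. In particular $\rho(s_\bm)=0$.

Given $e$, take $\bP$ from Lemma~\ref{L.count}, let $p:=\iota(1_\bP)\otimes c_*$, and fix $x$. If alternative \eqref{count.2} holds, then $s_\bm$ shows that $\alpha'(e,x)\ge1/2$. Otherwise choose $\bj\in\bP$ with $\|x[\bj]\|\le1/2$, and let $a:=\iota(\delta_\bj)\otimes c_*$. For any contraction $w$, Lemma~\ref{L.bound} provides $\bm\ge\bj$ such that $z_\bm awx=z_\bm(awx)^\circ$. By \eqref{Eq.delta},
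\[
\langle s_\bm,awx\rangle\le\|c_*w[\bj]x[\bj]\|\le1/2,\qquad\text{while}\qquad\langle s_\bm,ap\rangle=\|c_*^2\|=1.
\]
Hence $\beta'(p,x)\ge1/2$.
\end{proof}

\subsection{The compact operators}\label{S.compacts}
Here the obstruction is $K$-theoretic. Unbounded exponential length, studied in \cite{Phi}, also underlies \cite[Proposition~3.10.3]{Muenster}. The rearrangement of unitaries used below is a standard device.

\begin{prop}\label{P.compacts}
If $H$ is infinite-dimensional and $A=C([0,1])$, then $A\otimes\cK(H)\not\equiv A^\cU\otimes\cK(H)$.
\end{prop}

\begin{proof}
Write $[a,b]=aba^*b^*$, and let
\[
\sigma'':=\sup_u\inf_{a,b,c,d}\bigl\|u-[a,b][c,d]\bigr\|,
\]
where in a \cstar-algebra $R$ all variables range over the unitaries in $1+R$. By polar decomposition, the condition that $1+2x$ be unitary is weakly stable. So $\sigma''$ is a sentence.

Let $R=A\otimes\cK(H)$. A unitary in $1+R$ can be approximated by one of the form $u\oplus1$, with $u$ a unitary in some $M_n(A)$. The unitary group of $M_n(A)$ is connected. So for $\e>0$ there are unitaries $u=u_0,u_1,\dots,u_r=1$ with $\|u_i-u_{i+1}\|<\e$. Let
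\begin{align*}
X&:=u_0\oplus u_0^*\oplus u_1\oplus u_1^*\oplus\dots\oplus u_{r-1}\oplus u_{r-1}^*,\\
Y&:=1\oplus u_1\oplus u_1^*\oplus\dots\oplus u_{r-1}\oplus u_{r-1}^*\oplus1.
\end{align*}
The diagonal blocks of $XY$ are $u$, the products $u_i^*u_{i+1}$, and $1$. Hence $\|XY-u\oplus1\|<\e$. After a permutation of the blocks, each of $X$ and $Y$ has the form $w\oplus w^*\oplus1$. This is the commutator of $w\oplus1\oplus1$ with a permutation matrix. So $\sigma''$ has value $0$ in~$R$.

Suppose it also had value $0$ in $A^\cU\otimes\cK(H)$. Commutators vanish in $K_1$, so $K_1(A^\cU)=0$. Let $u\in A^\cU$ be represented by $u_n(t):=e^{2\pi int}$. Then some $u\oplus1_k$ is a finite product of exponentials of skew-adjoint elements. Since $A^\cU$ is abelian we can take determinants, and we get $u=e^{ih}$ with $h\in A^\cU$ self-adjoint. It follows that for $\cU$-almost all $n$ we have $u_n=e^{ih_n}$, where $h_n$ is a continuous real function with $\|h_n\|\le\|h\|+\pi$. But $h_n(1)-h_n(0)=2\pi n$, a contradiction.
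\end{proof}

\section{Proofs of Theorems \ref{T.A} and \ref{T.B} and Corollary \ref{C.D}}\label{S.Proofs}

\begin{proof}[Proof of Theorem~\ref{T.A}]
Assume \eqref{A.6}. If $A\equiv B$, then $\fM(A)\equiv\fM(B)$. Theorem~\ref{T.FV}, applied to sentences and to the atlas with one chart, gives \eqref{A.1}.

If $A\prec B$, then $\fM(A)\prec\fM(B)$, so \eqref{Eq.agree} holds with $\bar b_i=\bar a_i$. Hence every formula has the same value in $A\otimes C$ and in $B\otimes C$ at each tuple of the form $\fa(\bar a)$. These tuples are dense, and \eqref{A.2} follows.

For \eqref{A.4}, let $\bar a_i$ be tuples of contractions in $A^\cU\otimes G_i$, represented by sequences $(\bar a_{i,n})_n$ of tuples of contractions in $A\otimes G_i$. By \L o\'s's theorem for $\fM(A)$ and Theorem~\ref{T.FV},
\[
\varphi^{A^\cU\otimes C}(\fa(\bar a))=\lim_{n\to\cU}\varphi^{A\otimes C}\bigl(\fa((\bar a_{i,n})_i)\bigr)
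\]
for every formula $\varphi$. The right-hand side is the value of $\varphi$ in $(A\otimes C)^\cU$ at the image of $\fa(\bar a)$. By Lemma~\ref{L.refine}, the case $\varphi(x)=\|x\|$ shows that the canonical map is isometric, and the general case shows that its extension is elementary.

Each of \eqref{A.1} and \eqref{A.4} implies \eqref{A.5} by \L o\'s's theorem, and \eqref{A.2} implies \eqref{A.3}. Propositions~\ref{P.standard} and~\ref{P.nonstandard} show that \eqref{A.5} implies \eqref{A.6}.

It remains to prove that \eqref{A.3} implies \eqref{A.5}. Let $V$ be the unital algebra of $2\times2$ matrices over the unitization of $W$ whose off-diagonal entries lie in $W$. Then $V^\cU$ is obtained from $W^\cU$ in the same way. Let $f:=e_{11}\otimes1\in V\otimes C$. As $a$ and $b$ range over the unit ball of $V\otimes C$, the element
\[
(fa-faf)(fb-fbf)^*
\]
ranges over a dense subset of the unit ball of the copy of $W\otimes C$ in the upper left corner. The same is true with $V^\cU$ and $W^\cU$ in place of $V$ and $W$. Substitute an expression of this form for each variable of a sentence $\theta$. We obtain a formula $\tilde\theta$ such that
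\[
\tilde\theta^{V\otimes C}(f)=\theta^{W\otimes C}\qquad\text{and}\qquad\tilde\theta^{V^\cU\otimes C}(f)=\theta^{W^\cU\otimes C}.
\]
By \eqref{A.3}, applied to $V\prec V^\cU$, these values are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.B}]
Matrix algebras are covered by Theorem~\ref{T.A}. Every other prime \cstar-algebra is covered by Proposition~\ref{P.prime} or by Proposition~\ref{P.compacts}.
\end{proof}

If $C$ is separable, then all these counterexamples can be made separable. Given a separable $A$, use the L\"owenheim--Skolem theorem to choose increasing sequences of separable models $B_n\prec A^\cU$ and $R_n\prec A^\cU\otimes C$ such that $A\subseteq B_1$ and $B_n\otimes C\subseteq R_n\subseteq B_{n+1}\otimes C$. The closure $B$ of $\bigcup_nB_n$ satisfies
\begin{equation}\label{Eq.LS}
A\prec B\qquad\text{and}\qquad B\otimes C\prec A^\cU\otimes C.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C.D}]
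Let $C$ be the tensor product of $C(K)$ with the algebra from Example~\ref{Ex.stalks}\,\eqref{Ex.2}. Every $M_m$ is a stalk of $C$. For any $A$, the algebra $A\otimes C$ is the section algebra of a continuous field over the Cantor space $K\times(\bbN\cup\{\infty\})$. Its fibre at $(t,m)$ is $M_m(A)$, and its fibre at $(t,\infty)$ is $A$.

Take $A=W$ and a separable $B$ as in \eqref{Eq.LS}. By Theorem~\ref{T.A} we have $M_m(W)\prec M_m(B)$ for all $m$, but $W\otimes C\not\equiv B\otimes C$.
\end{proof}

\section{$\cZ$-stable algebras}\label{S.Z}

We use the following known facts. The algebra $\cZ$ is simple and $\cZ$-stable, it has a unique tracial state $\mathrm{tr}$, and $K_0(\cZ)$ is generated by the class of the unit. Every algebra $C$ as in Theorem~\ref{T.C} satisfies $\cZ\otimes C\cong C$. These results are from \cite{JS}. Real rank zero is axiomatizable, and so is being purely infinite and simple (\cite[Theorem~2.5.1]{Muenster}). Among separable \cstar-algebras, $\cZ$-stability is axiomatizable (\cite[Theorem~2.5.2]{Muenster}).

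\begin{proof}[Proof of Theorem~\ref{T.C}]
Let $I$ be the ideal of all $(a_n)\in\cZ^\cU$ such that $\lim_{n\to\cU}\mathrm{tr}(a_n^*a_n)=0$. It is proper. It is nonzero, because $\cZ$ contains $n$ pairwise orthogonal positive elements of norm one, and one of them has trace at most $1/n$.

Every nonzero projection in $M_k(\cZ)$ has unnormalized trace at least $1$, and projections in $M_k(\cZ^\cU)$ lift to sequences of projections. Hence $M_k(I)$ has no nonzero projections, for any~$k$.

Choose a separable $B$ with $\cZ\prec B\prec\cZ^\cU$ such that $I_0:=I\cap B$ is nonzero. Then $B$ is unital and $\cZ$-stable, and $I_0\otimes C$ is a nonzero proper ideal of $B\otimes C$.

If $C$ is a unital Kirchberg algebra, then $\cZ\otimes C\cong C$ is purely infinite and simple, while $B\otimes C$ is not simple.

If $C$ is a simple, unital, infinite-dimensional AF algebra, then $\cZ\otimes C\cong C$ has real rank zero. The ideal $I_0\otimes C$ is an inductive limit of finite direct sums of algebras $M_k(I_0)$, so it has no nonzero projections. Hence $B\otimes C$ does not have real rank zero.
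\end{proof}

\section{Concluding remarks}\label{S.Concluding}

The sentence $\sigma$ uses the fact that $W$ has no unit while $C$ has one. Some asymmetry of this kind cannot be avoided. Let $C$ be the infinite minimal tensor product of a family in which every nonzero separable unital \cstar-algebra occurs infinitely often. Then $A\otimes C\cong C$ for every nonzero separable unital $A$, although every stalk of $C$ is infinite-dimensional. So, in contrast with conditions \eqref{A.2} and \eqref{A.3}, condition \eqref{A.1} of Theorem~\ref{T.A} becomes strictly weaker when it is restricted to separable unital $A$ and $B$. We do not know whether there is a separable example of this kind.

The Question from the introduction is not answered here when $C$ is neither unital nor prime. In that case $C$ may itself contain the features of $W$ that we relied on, and it is conceivable that a similar absorbing example exists.

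Finally, $W^\cU$ is not nuclear. The algebras in Proposition~\ref{P.compacts} are abelian, but for a general $C$ we do not know whether the failure can be witnessed by two nuclear algebras. Theorem~\ref{T.C} also leaves room for a weaker form of the conjecture from \cite{Fa}: does tensoring with a UHF algebra preserve elementary equivalence when both $A$ and $B$ are separable, simple, nuclear, and $\cZ$-stable?

\begin{thebibliography}{99}

\bibitem{BYBHU}
I.~Ben~Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~350, Cambridge Univ. Press, 2008, pp.~315--427.

\bibitem{BW}
S.~Burris and H.~Werner, \emph{Sheaf constructions and their elementary properties}, Trans. Amer. Math. Soc. \textbf{248} (1979), 269--309.

\bibitem{Fa}
I.~Farah, \emph{Between reduced powers and ultrapowers}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1904.11776.

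\bibitem{FG}
I.~Farah and S.~Ghasemi, \emph{Preservation of elementarity by tensor products of tracial von Neumann algebras}, arXiv:2304.08437.

\bibitem{Muenster}
I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati, and W.~Winter, \emph{Model theory of \cstar-algebras}, Mem. Amer. Math. Soc. \textbf{271} (2021), no.~1324; arXiv:1602.08072.

\bibitem{FV}
S.~Feferman and R.~L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. \textbf{47} (1959), 57--103.

\bibitem{Ghasemi}
S.~Ghasemi, \emph{Reduced products of metric structures: a metric Feferman--Vaught theorem}, J. Symb. Log. \textbf{81} (2016), 856--875.

\bibitem{JS}
X.~Jiang and H.~Su, \emph{On a simple unital projectionless \cstar-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Loring}
T.~A. Loring, \emph{Lifting solutions to perturbing problems in \cstar-algebras}, Fields Institute Monographs, vol.~8, Amer. Math. Soc., 1997.

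\bibitem{Olin}
P.~Olin, \emph{Direct multiples and powers of modules}, Fund. Math. \textbf{73} (1971/72), 113--124.

\bibitem{Phi}
N.~C. Phillips, \emph{Exponential length and traces}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{125} (1995), 13--29.

\bibitem{Pierce}
R.~S. Pierce, \emph{Modules over commutative regular rings}, Mem. Amer. Math. Soc., no.~70, 1967.

\bibitem{Ror}
M.~R{\o}rdam, \emph{Classification of nuclear, simple \cstar-algebras}, Encyclopaedia Math. Sci., vol.~126, Springer, 2002, pp.~1--145.

\end{thebibliography}

\end{document}
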